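\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem*{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bk}{\mathbf k}
\newcommand{\sN}{\mathscr N}

\title{ADAPTED PAIRS AND THE EXTENSION OF DERIVATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fa$ be an algebraic Lie algebra whose symmetric algebra has no proper
semi-invariants and whose invariants form a polynomial algebra.
Fauquant-Millet and Joseph showed that the classes of adapted pairs for $\fa$
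correspond to the components of the nilfibre which have a dense orbit. We give
a one page proof, based on the extension of derivations in characteristic zero.
Short proofs of their principal results on truncated biparabolics and on
Weierstrass sections are added.
\end{abstract}

\section{Introduction.}

We work over an algebraically closed field $\bk$ of characteristic zero. Let
$\fa$ be an algebraic Lie algebra of dimension $n$ with adjoint group $\bA$.
Write $S$ for its symmetric algebra, viewed as the polynomial functions on
$\fa^*$, and put $Y=S^{\bA}$. All derivations are $\bk$-linear.

\subsection{}\label{defs}

The index $\ell$ of $\fa$ is the least codimension of a co-adjoint orbit, and
$\eta\in\fa^*$ is \textit{regular} when $\dim\fa.\eta=n-\ell$. An
\textit{adapted pair} $(h,\eta)$ consists of a regular $\eta$ and of an
$h\in\fa$ with $h.\eta=-\eta$. It makes no difference to the possible $\eta$
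whether $\ad h$ is required to be semisimple, since it can be replaced by its
semisimple part. Two pairs are \textit{equivalent} when their second terms lie
in the same orbit.

The \textit{nilfibre} $\sN$ is the common zero set of the homogeneous
invariants of positive degree. As in \cite{FJ}, the Lie algebra $\fa$ is called
\textit{regular} when every semi-invariant in $S$ is invariant and $Y$ is a
polynomial algebra.

\subsection{}

For $\fa$ semisimple, Kostant \cite{Ko} proved that $\sN$ is the closure of a
single regular orbit, and a principal $\mathfrak{sl}_2$ triple supplies an
adapted pair. For other regular Lie algebras $\sN$ may be reducible, or may
have no regular element. The main general result of Fauquant-Millet and Joseph
\cite[Prop.~2.1.2]{FJ} is that the classes of adapted pairs are in bijection
with the components of $\sN$ of codimension $\ell$ which contain a regular
element. For truncated parabolics this goes back to \cite[Prop.~8.5]{J1}. It is
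the result we prove again, as Theorem \ref{main}.

\subsection{}\label{old}

The difficulty is to show that free generators $f_1,\ldots,f_\ell$ of $Y$ have
independent differentials at $\eta$. In \cite{FJ} this is taken from the proof
of the slice theorem of Joseph and Shafrir \cite[Cor.~2.3, Thm.~6.3]{JS}.

The shortest route to it that we know in the literature has two stages. First,
the $df_i$ are independent outside a set of codimension at least two. See
\cite[Prop.~5.2]{JS}, or \cite[Prop.~5.1]{OV}, where an argument of Knop
\cite{Kn} is adapted. Secondly, $df_1\wedge\cdots\wedge df_\ell$ is turned into
a polyvector field and compared with the highest non-zero power of the Poisson
bivector, following Panyushev \cite[proof of Thm.~1.2]{P}. After this,
\cite{FJ} obtains the surjectivity of the correspondence from a separate
argument with the action of $\bk^*$.

\subsection{}

Here the first stage is replaced by the observation that a derivation from $Y$
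to the function field of a hypersurface extends to $S$ (Lemma \ref{ext}). The
second becomes one product of matrices (Lemma \ref{ker}). Euler's identity then
gives both directions of the correspondence at once. No slice, Poisson
structure, exterior algebra or formula for the degrees of the $f_i$ is used.
The only theorem of invariant theory quoted is that of Rosenlicht, which serves
to count the generators of $Y$, as it does in \cite{FJ}.

What we offer is the shorter argument. The statement of Lemma \ref{ker} follows
from the works cited in \ref{old}. The idea of using the factors of invariants
to test smoothness along a hypersurface is Knop's. When $Y$ is polynomial,
Lemma \ref{ext} amounts to the coprimality of the maximal minors of the
Jacobian matrix. In that form it is also a case of a theorem of
J\k{e}drzejewicz and Zieli\'nski \cite[Sect.~2]{JZ}, who likewise work with
derivations modulo an irreducible polynomial.

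\subsection{}

The proof of the theorem is entirely contained in \ref{bij}. The rest of the
paper treats the other principal results of \cite{FJ}. Conjugacy, spanning and
integrality are dealt with in \ref{conj} and \ref{bipar}, and the comparison of
Weierstrass sections with affine slices in Section \ref{W}.

\section{Adapted pairs.}

\subsection{The bijection.}\label{bij}

\subsubsection{}\label{prelim}

Assume that $S$ has no proper semi-invariants. We need three standard facts.

\medskip

(a) \textit{Every factor in $S$ of a non-zero invariant is invariant.} Indeed
$\bA$ permutes the finitely many lines spanned by its irreducible factors.
Being connected it fixes each line, so these factors are semi-invariants.

\medskip

(b) \textit{If $Y$ is polynomial, it has $\ell$ free generators.} Rosenlicht's
theorem \cite{R} states that $(\Fract S)^{\bA}$ has transcendence degree
$\ell$. This field is $\Fract Y$, because the numerator and denominator of an
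invariant fraction in lowest terms are semi-invariants.

\medskip

(c) \textit{If $R$ is a $\bk$-subalgebra of a field $L$, every derivation
$R\to L$ extends to a derivation $L\to L$.} Extend it to $\Fract R$ by the
quotient rule, and give it the value zero on a transcendence basis of $L$ over
$\Fract R$. The remaining extension is separable algebraic, so the derivation
extends through it \cite[Chap.~VIII, \S5]{L}.

\subsubsection{}\label{ext}

Let $q\in S$ be irreducible and set $L=\Fract(S/qS)$, regarded as an
$S$-algebra.

\begin{lemma}
If $S$ has no proper semi-invariants, every derivation $\delta:Y\to L$ extends
to a derivation $S\to L$.
\end{lemma}

\begin{proof}
Put $P=Y\cap qS$. If $\delta(P)=0$, then $\delta$ is defined on the subalgebra
$Y/P$ of $L$. Extend it to $L$ by (c) and compose with $S\to L$.

Otherwise $P\ne0$, so $q\in Y$ and $P=qY$ by (a). Take a partial derivative
$\partial$ of $S$ with $\partial q\neq0$. As $\deg\partial q<\deg q$, we may
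form $c=\delta(q)/\partial q$ in $L$. Then $\delta-c\,\partial$ kills $q$, and
so kills $qY$ because $q=0$ in $L$. It extends to $S$ by the first case, and
adding $c\,\partial$ gives an extension of $\delta$.
\end{proof}

\subsubsection{}\label{ker}

\begin{lemma}
Let $\fa$ be regular. For every regular $\eta\in\fa^*$ one has
$$\fa.\eta=\{v\in\fa^*\mid df(\eta)(v)=0\ \text{ for all } f\in Y\}.$$
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_\ell$ be free generators of $Y$, let $x_1,\ldots,x_n$ be a
basis of $\fa$, and put $J=(\partial f_i/\partial x_k)$. We must show that
$\ker J(\eta)=\fa.\eta$.

Choose a basis of $\fa^*$ of the form
$a_1.\eta,\ldots,a_{n-\ell}.\eta,v_1,\ldots,v_\ell$ with $a_j\in\fa$. Let $B$
be the $n\times n$ matrix over $S$ whose columns at $\xi\in\fa^*$ are
$a_1.\xi,\ldots,a_{n-\ell}.\xi,v_1,\ldots,v_\ell$. Then $\det B(\eta)\ne0$, and
the invariance of the $f_i$ gives
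$$JB=(\,0\mid M\,)$$
with $M$ of size $\ell\times\ell$. So it suffices to prove that
$\det M(\eta)\neq0$.

If not, $\det M$ is divisible by an irreducible $q$ with $q(\eta)=0$, and $q$
cannot divide $\det B$. Over $L=\Fract(S/qS)$ the matrix $B$ is thus invertible
and $M$ is singular, so $J$ has rank less than $\ell$. But by Lemma \ref{ext}
each derivation $\partial/\partial f_j:Y\to Y\to L$ extends to a derivation
$D_j:S\to L$. By the chain rule the matrix $(D_j(x_k))_{k,j}$ is a right
inverse of $J$ over $L$, a contradiction.
\end{proof}

\subsubsection{}\label{main}

\begin{thm}
Let $\fa$ be regular. Then $(h,\eta)\mapsto\overline{\bA.\eta}$ induces a
bijection from the equivalence classes of adapted pairs onto the irreducible
components of $\sN$ which contain a regular element. All these components have
codimension $\ell$, and they are exactly the components having a dense orbit.
\end{thm}

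\begin{proof}
The algebra $Y$ is graded, and $df(\eta)(\eta)=(\deg f)f(\eta)$ for $f$
homogeneous. So for $\eta$ regular, Lemma \ref{ker} with $v=\eta$ gives
$$\eta\in\fa.\eta\iff\eta\in\sN.$$
Thus the classes of adapted pairs identify with the regular orbits in $\sN$.

Let $C$ be any component of $\sN$ through a regular element $\eta$. It contains
$\bA.\eta$, since $\bA$ is connected. The invariants are constant on $C$, so by
Lemma \ref{ker} the tangent space of $C$ at $\eta$ lies in $\fa.\eta$. Hence
$\dim C\le\dim\bA.\eta$, and $C=\overline{\bA.\eta}$ has codimension $\ell$.
The map is therefore well defined and surjective. It is injective because an
orbit is open in its closure.

Finally $\sN$ is defined by the $\ell$ equations $f_i=f_i(0)$, so its
components have codimension at most $\ell$. An orbit which is dense in one of
them is therefore regular.
\end{proof}

\begin{rems}
\
\begin{enumerate}
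\item In \cite[Prop.~2.1.2]{FJ} the components are required to have codimension
$\ell$. By the theorem this condition is automatic.

\item The proof applies unchanged to any finite dimensional representation of a
connected algebraic group which has no proper semi-invariants and a polynomial
algebra of invariants.

\item In that generality polynomiality cannot be dropped. For $SL_2$ acting on
binary quintics, $x^3y^2$ is the second term of an adapted pair. Its orbit has
dimension $3$ and lies in the set of forms with a triple root, which is an
irreducible subset of the nilfibre of dimension $4$.
\end{enumerate}
\end{rems}

\subsection{Simultaneous conjugation.}\label{conj}

For the rest of this section $\fa$ is regular with centre $\fz$, and
$(h,\eta)$ is an adapted pair with $\ad h$ semisimple.

\subsubsection{}\label{stab}

Let $Y_+$ be the augmentation ideal of $Y$. By lifting a homogeneous basis of
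$Y_+/Y_+^2$ we may take each $f_i$ homogeneous, say of degree $d_i$. By Lemma
\ref{ker} the elements $e_i=df_i(\eta)$ of $\fa$ form a basis of the stabilizer
$\fa^\eta=(\fa.\eta)^\perp$. The map $df_i:\fa^*\to\fa$ is equivariant and
homogeneous of degree $d_i-1$. Hence for $x\in\fa$ and $c\in\bk$,
$$x.\eta=c\,\eta\quad\Longrightarrow\quad[x,e_i]=c\,(d_i-1)\,e_i.$$
So $\fa^\eta$ is commutative and $[h,e_i]=(1-d_i)e_i$. If $d_i=1$, then
$e_i=f_i\in\fz$. Thus the centralizer of $h$ in $\fa^\eta$ is $\fz$. These
facts are known; compare \cite[Cor.~2.3]{JS} and \cite[2.2]{J2}.

\subsubsection{}\label{modz}

In \cite[2.3.1]{FJ} the first terms of equivalent pairs are compared by an
induction modelled on one of Kostant. Since $\fa^\eta$ is commutative, one
exponential suffices.

\begin{prop}
If $(h',\eta')$ is an adapted pair equivalent to $(h,\eta)$, there is
$g\in\bA$ with $g.\eta=\eta'$ and $h'-g.h\in\fz$.
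\end{prop}

\begin{proof}
We may suppose $\eta'=\eta$, so that $h'-h\in\fa^\eta$. By \ref{stab} we can
write $h'-h=z+[x,h]$, with $z\in\fz$ and $x$ a combination of the $e_i$ for
which $d_i>1$. Now $\ad x$ lowers the eigenvalues of $\ad h$ by positive
integers, so it is nilpotent. The element $g=\exp\ad x$ of $\bA$ fixes $\eta$.
Moreover $g.h=h+[x,h]$, because $x$ and $[x,h]$ both lie in $\fa^\eta$.
\end{proof}

\subsection{Truncated biparabolic subalgebras.}\label{bipar}

Let $\fg$ be simple with Cartan subalgebra $\fh$. Suppose that our regular Lie
algebra $\fa$ is the canonical truncation of a standard biparabolic subalgebra
of $\fg$, with the conventions of \cite[2.2]{FJ}. We use only the following
features of that setting. The algebra $\fa$ is the sum of certain root spaces
and of the common kernel $\fh_\Lambda$ of the weights of $\fh$ on $Y$. For each
simple root $\alpha$, at least one of $\pm\alpha$ is a root of $\fa$.

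The last condition gives $\fh_\Lambda\cap\fz=0$. Being $\fh$-stable, $\fz$ is
then spanned by commuting root vectors, so its elements are nilpotent in $\fg$.

\subsubsection{}

\begin{cor}[{\cite[2.3.1]{FJ}}]
Equivalent adapted pairs whose first terms are semisimple in $\fg$ are
simultaneously conjugate under $\bA$.
\end{cor}

\begin{proof}
The elements of $\bA$ are restrictions of automorphisms of $\fg$. So in
Proposition \ref{modz}, $h'$ and $g.h$ are commuting semisimple elements of
$\fg$. Their difference is also nilpotent, hence zero.
\end{proof}

\subsubsection{}

Suppose now that $h\in\fh_\Lambda$. For each non-zero weight $\alpha$ of $\fh$
on $\fa^*$ fix a weight vector $\xi_\alpha$. Let $\Sigma$ be the set of weights
occurring in $\eta$. They all take the value $-1$ on $h$.

\begin{prop}[{\cite[2.2.4, 2.2.5, 2.4]{FJ}}]
\
\begin{enumerate}
\item[(i)] The space $\fa.\eta$ has a complement of the form
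$V=\bigoplus_{\alpha\in T}\bk\xi_\alpha$.
\item[(ii)] For any such $T$, the set $\Sigma\cup T$ spans $\fh^*$.
\item[(iii)] If $\fg=\mathfrak{sl}_m$, the eigenvalues of $\ad h$ are integers.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\fh_\Lambda\cap\fa^\eta$ commutes with $h$. So it lies in $\fz$ by
\ref{stab}, and is zero. Taking orthogonals, $\fa.\eta$ and the $\xi_\alpha$
span $\fa^*$. This gives (i).

Choose the $f_i$ to be also $\fh$-weight vectors, of weights $\lambda_i$. Let
$t\in\fh$ vanish on $\Sigma\cup T$. Since $t.\eta=0$, equivariance gives
$[t,e_i]=\lambda_i(t)e_i$. Since $t$ kills $V$, which is non-degenerately
paired with $\fa^\eta$, every $\lambda_i(t)$ is zero. Hence
$t\in\fh_\Lambda\cap\fa^\eta=0$, which is (ii).

By the same pairing, the values of $h$ on $T$ are the integers $d_i-1$. Regard
each root $\varepsilon_i-\varepsilon_j$ in $\Sigma\cup T$ as an edge of a graph
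on $\{1,\ldots,m\}$. By (ii) this graph is connected, so $\Sigma\cup T$
generates the root lattice. This gives (iii).
\end{proof}

\section{Weierstrass sections.}\label{W}

Let $\eta\in\fa^*$, let $V$ be a subspace of $\fa^*$, and let
$\varphi:Y\to\bk[\eta+V]$ be restriction. One calls $\eta+V$ a
\textit{Weierstrass section} if $\varphi$ is bijective. It is an \textit{affine
slice} if $\bA.(\eta+V)$ is dense, no orbit meets $\eta+V$ twice, and
$\fa.\xi\cap V=0$ for all $\xi\in\eta+V$.

\subsection{}

The slice theorem on which \cite{FJ} relies follows from Lemma \ref{ker} by
Kostant's homogeneity argument \cite{Ko}.

\begin{prop}[{\cite[Cor.~2.3]{JS}}]
Let $\fa$ be regular, $(h,\eta)$ an adapted pair and $V$ an $h$-stable
complement to $\fa.\eta$. Then $\eta+V$ is a Weierstrass section.
\end{prop}

\begin{proof}
Let $(v_j)$ be the basis of $V$ dual to the basis $(e_j)$ of \ref{stab}, so
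that $h.v_j=(d_j-1)v_j$. For $\xi=\eta+\sum t_jv_j$ one has
$\xi+h.\xi=\sum d_jt_jv_j$ and $df_i(\xi)(\xi+h.\xi)=d_if_i(\xi)$. Thus
$\varphi(f_i)$ is homogeneous of weight $d_i$ when $t_j$ is given the weight
$d_j$. Its linear part is $t_i$, so $\varphi(f_i)-t_i$ involves only the $t_j$
with $d_j<d_i$. Hence the $\varphi(f_i)$ freely generate
$\bk[t_1,\ldots,t_\ell]$.
\end{proof}

\subsection{}

\begin{lemma}[{\cite[3.2]{FJ}}]
If $S$ has no proper semi-invariants, every Weierstrass section is an affine
slice.
\end{lemma}

\begin{proof}
The homomorphism $\varphi^{-1}:\bk[\eta+V]\to Y\subset S$ defines a morphism
$\rho:\fa^*\to\eta+V$. It is constant on orbits and is the identity on
$\eta+V$, so no orbit meets $\eta+V$ twice. For $\xi\in\eta+V$ the map
$d\rho(\xi)$ is zero on $\fa.\xi$ and the identity on $V$, so
$\fa.\xi\cap V=0$.

For density we follow \cite{FJ}. By a theorem of Dixmier, Duflo and Vergne
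\cite{DDV}, every non-zero $\bA$-stable ideal of $S$ contains a non-zero
semi-invariant. As $\varphi$ is injective, the ideal of $\bA.(\eta+V)$ must be
zero.
\end{proof}

\subsection{}\label{converse}

A converse is proved in \cite[3.4, 3.5]{FJ} under several hypotheses. Those on
semi-invariants, transversality and smoothness can all be omitted.

\begin{lemma}
Suppose that $\bA.(\eta+V)$ is dense, that no orbit meets $\eta+V$ twice, and
that $\bk[\eta+V]/\varphi(Y)$ is a finitely generated $Y$-module. Then $\eta+V$
is a Weierstrass section.
\end{lemma}

\begin{proof}
Density makes $\varphi$ injective. Take $u\in\bk[\eta+V]$. The function
$(g,\xi)\mapsto u(\xi)$ is constant on the fibres of the dominant morphism
$\bA\times(\eta+V)\to\fa^*$ given by the action. In characteristic zero it is
therefore the pull-back of a rational function $F$ on $\fa^*$, necessarily
invariant. Since $\bk[\eta+V]$ is a finite $Y$-module, $u$ satisfies a monic
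equation over $Y$, and $F$ satisfies the same equation. As $S$ is integrally
closed, $F\in Y$, and then $\varphi(F)=u$.
\end{proof}

\subsection{}

The finiteness condition in Lemma \ref{converse} cannot be dropped, even for an
affine slice of a regular Lie algebra. That the converse fails in general is
stated in \cite[2.6]{F}. For an example it is enough to lower by one the
dimension of the filiform algebra examined in \cite[3.7]{FJ}.

Let $\fa$ have basis $x_1,\ldots,x_4$ with non-zero brackets $[x_1,x_2]=x_3$
and $[x_1,x_3]=x_4$. It is nilpotent and $Y=\bk[x_4,\,2x_2x_4-x_3^2]$
\cite[Example 1.7]{OV}, so $\fa$ is regular. Let $(y_i)$ be the dual basis and
take $\eta=0$, $V=\bk y_2+\bk y_4$.

Consider $\xi=by_2+cy_4$. If $c\neq0$, the invariants separate $\xi$ from all
other points of $V$, and $\fa.\xi=\bk y_1+\bk y_3$ is a complement to $V$. In
particular $\bA.V$ is dense. If $c=0$, then $\xi$ vanishes on $[\fa,\fa]$ and
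its orbit is a point. Thus $V$ is an affine slice. It is not a Weierstrass
section, since all invariants are constant on the line $\bk y_2$.

\end{document}
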